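\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\ddc}{dd^c}
\newcommand{\pos}[1]{\langle #1^{n-1}\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\Exc}{Exc}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
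\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Negative holomorphic sectional curvature and log general type]
{Negative holomorphic sectional curvature and log general type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guenancia proved that a quasi-projective manifold is of log general type if it
carries a K\"ahler metric whose holomorphic sectional curvature is bounded above
by a negative constant. We give a short proof that uses neither the minimal model
program nor singular K\"ahler--Einstein metrics. It yields the optimal lower bound
for the log canonical volume. It also covers singular subvarieties of compact
K\"ahler manifolds with negative or quasi-negative holomorphic sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

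\subsection{Singular subvarieties}
Let $\om=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ be a K\"ahler metric with
curvature tensor $R$. Its holomorphic sectional curvature in the direction of a
vector $v\neq0$ is
\[
\HSC_\om(v)=R(v,\bar v,v,\bar v)/|v|_\om^4 .
\]
By the work of Wu--Yau \cite{WY16} and Tosatti--Yang \cite{TY17}, a compact
K\"ahler manifold with $\HSC_\om<0$ is projective and has ample canonical bundle.
The hypothesis passes to complex submanifolds, hence so does the conclusion. On a
resolution of a singular subvariety, the induced form may degenerate and the
canonical bundle need not be nef. Guenancia \cite{Gue} showed that it is
nevertheless big.

\begin{thma}[Guenancia]
Let $(M,\om)$ be a compact K\"ahler manifold with $\HSC_\om<0$. Then every
irreducible subvariety $Y\subset M$ is of general type; that is, its resolutions
have big canonical bundle.
\end{thma}

\noindent
\textit{The quasi-negative curvature case.} He also proved that it is enough to
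have $\HSC_\om\le0$ on $M$, with strict inequality at one point of $Y$. We recover
this in \S\ref{sec:qn}.

\subsection{The general quasi-projective case}
Theorem~A is a consequence of the main result of \cite{Gue}.

\begin{thmb}[Guenancia]
Let $X$ be a projective manifold of dimension $n\ge1$ and let $D$ be a reduced
divisor with simple normal crossings. Assume that $\Xo=X\setminus D$ carries a
K\"ahler metric $\om$ with $\HSC_\om\le-\kappa$ for some constant $\kappa>0$. Then
$K_X+D$ is big. If moreover $\om$ is bounded near $D$, then $K_X$ is big.
\end{thmb}

The purpose of this note is to give a simpler proof. In both cases we show that
the volume of the divisor in question is at least
\begin{equation}\label{v0}
v_0:=\Big(\frac{(n+1)\kappa}{4\pi}\Big)^{n}\int_{\Xo}\om^n .
\end{equation}
Compact ball quotients show that this bound cannot be improved.

The method of Wu and Yau compares $\om$, through the Schwarz lemma, with a K\"ahler
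metric $\eta$ such that $\Ric\eta\ge-\eta$. One would like to take $\eta$ in a class
close to $K_X+D$, which is impossible when this divisor is not nef. Guenancia
therefore passes to the canonical models of klt perturbations of $(X,D)$, provided
by \cite{BCHM}. He uses singular K\"ahler--Einstein metrics \cite{EGZ,BEGZ} and
estimates for conic metrics \cite{GP}, and concludes with Boucksom's bigness
criterion \cite{Bou02} and the results of \cite{BDPP}.

Two recent developments bear on the question. Building on the extremal disc method
of \cite{OAI}, Qin and Tian \cite{QT} extended Theorem~A to compact hyperbolic
manifolds, with a volume bound like \eqref{v0}. Their main theorems concern compact
spaces and rest on a variational analysis of holomorphic discs. Closer to this
note, Zhang \cite[remark after Question~1.3]{Zha} pointed out, without giving
details, that in Guenancia's proof of Theorem~A the canonical model can be replaced
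by a \emph{special Fujita approximation}. The existence of these was conjectured by
Li \cite{Li} and proved by Trusiani \cite{Tru}.

We follow Zhang's suggestion. From \cite{Gue} we keep the idea of integrating the
Schwarz inequality on a birational model after smoothing a divisor, as well as the
final continuity argument. No result of \cite{Gue} or \cite{Tru} is assumed. The
simplification comes from two points.

\begin{enumerate}
\item \emph{All the metrics we construct are smooth}, on a compact manifold or
orbifold. We never pass to a singular limit, so no second order estimate and no
regularity theory is needed beyond the Aubin--Yau theorem. The one error term is
controlled by the minimum principle and Stokes' formula. The outcome is an inequality
between intersection numbers, valid on every birational model
(Proposition~\ref{prop:vol}).

\item \emph{The approximations we need can be built in about a page}
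(Proposition~\ref{prop:fuj}). Trusiani's proof, like the one by Boucksom in the
appendix of \cite{Tru}, bounds the discrepancies of a normalized blow-up one divisor
at a time. We also use multiplier ideals, but we bound the relevant intersection
number directly by a loss of volume, by restricting an adjoint linear system to a
curve.
\end{enumerate}

\section{Proof of Theorem~B}\label{sec:proof}

\subsection{Setting}\label{setting}
Let $X,D,\om,\kappa$ be as in Theorem~B. We prove both assertions at once by
studying $K_X+bD$, where either $b=1$, or $b=0$ and $\om$ is dominated by a K\"ahler
metric on $X$. We write $\ddc=i\partial\bar\partial$ and
$\Delta_\eta=\tr_\eta\ddc$. A closed form \emph{represents} a $\Q$-divisor $B$ if
its class is $2\pi c_1(B)$.

By a \emph{model} we mean a birational morphism $\mu:Z\to X$ from a projective
manifold such that $\mu^{-1}(D)\cup\Exc(\mu)$ is a simple normal crossing divisor
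$D_Z$. We identify $\Zo=Z\setminus D_Z$ with a dense Zariski open subset of $\Xo$.
One has
\begin{equation}\label{disc}
0\le K_Z+bD_Z-\mu^*(K_X+bD)\le 2K_{Z/X}.
\end{equation}
Indeed, logarithmic forms pull back to logarithmic forms, which gives the first
inequality. The second holds because every exceptional divisor appears in $K_{Z/X}$,
so that $D_Z-\mu^*D\le K_{Z/X}$.

The curvature assumption enters only through the following estimate.

\begin{prop}\label{prop:vol}
Let $Z\to X$ be a model. Let $P$ be an ample $\Q$-divisor and $E$ an effective
$\Q$-divisor on $Z$ such that $P+E-(K_Z+bD_Z)$ is represented by a smooth form
$\alpha\ge0$. Then
\[
v_0^{1/n}\,(P^n)^{1-1/n}\le P^n+n\,E\cdot P^{n-1}.
\]
\end{prop}

The next statement, a variant of \cite[Thm.~B]{Tru}, will make the last term
negligible.

\begin{prop}\label{prop:fuj}
There is an ample divisor $G$ on $X$ with the following property. Let $L$ be a big
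$\Q$-divisor. For every $k\ge1$ such that $kL$ is integral, there are a model
$\mu_k:Z_k\to X$, an ample $\Q$-divisor $P_k$ and an effective $\Q$-divisor $N_k$
with $\mu_k^*(L+G/k)\equiv P_k+N_k$, such that, as $k\to\infty$,
\[
P_k^n\to\vol(L),\qquad N_k\cdot P_k^{n-1}\to0,\qquad K_{Z_k/X}\cdot P_k^{n-1}\to0 .
\]
\end{prop}

Together they give Theorem~B in the following form.

\begin{coro}\label{coro}
One has $\vol(K_X+bD)\ge v_0>0$.
\end{coro}

\subsection{Proof of the volume estimate}\label{sec:vol}
We use four classical results.

\begin{enumerate}[({A}1)]
\item \emph{Aubin--Yau} (\cite{Aub,Yau}; see \cite{Fau} for orbifolds). Let $\eta_0$
be a K\"ahler form and $\Omega$ a smooth volume form on a compact complex orbifold.
There is a smooth $\vp$ such that $\eta=\eta_0+\ddc\vp$ is K\"ahler and
$\eta^n=e^{\vp}\Omega$. If $\int\Omega=\int\eta_0^n$, the same holds for the equation
$\eta^n=\Omega$.

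\item \emph{Chern--Lu--Royden} (\cite{Roy}, \cite[Prop.~9]{WY16}). Let $\eta$ and
$\om$ be K\"ahler metrics. At any point where $\HSC_\om\le-\kappa$ and
$\Ric\eta\ge-\lambda\eta$, with $\kappa,\lambda\ge0$, one has
\[
\Delta_\eta\log\tr_\eta\om\ge\frac{n+1}{2n}\,\kappa\,\tr_\eta\om-\lambda .
\]

\item \emph{Ahlfors} (see \cite{Roy}). If $\HSC_\om\le-\kappa<0$ on $\Xo$, every
holomorphic map $f$ from the unit disc to $\Xo$ satisfies
$|f'(0)|^2_\om\le2/\kappa$.

\item \emph{Skoda--El Mir} (\cite[Ch.~III, Thm.~2.3]{DemBook}). If a closed positive
current on the complement of an analytic set has locally finite mass near that set,
then its extension by zero is closed.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
If $b=0$, put $m=1$ and fix any $\delta>0$. If $b=1$, fix a large integer $m$ and put
$\delta=2/m$. In both cases $P':=P-\frac bmD_Z$ is ample. At the end we let
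$\delta\to0$.

\step{Step 1. A smooth Monge--Amp\`ere equation.}
As in \cite{TY87}, we replace the boundary by an orbifold structure. Let $\cZ$ be the
orbifold whose charts, near a point where $D_Z=\{z_1\cdots z_r=0\}$, are given by
$z_j=w_j^m$ for $j\le r$ and $z_j=w_j$ for $j>r$. Thus $\cZ=Z$ when $b=0$. Smooth forms
on $Z$ are smooth on $\cZ$, and Stokes' formula holds on $\cZ$.

Let $s_j$ be sections cutting out the components of $D_Z$, and choose smooth hermitian
metrics on the corresponding line bundles. Put $s=\prod s_j$ and let $\Theta$ be the
curvature form of $\cO_Z(D_Z)$. If $\om_{P'}$ is a K\"ahler form on $Z$ representing
$P'$ and $\rho$ is a small positive multiple of $\sum|s_j|^{2/m}$, then
$\eta_0:=\om_{P'}+\ddc\rho$ is a K\"ahler form on $\cZ$. Set
$V=\int\eta_0^n=(2\pi)^nP'^n$.

Choose an integer $q\ge1$ such that $qE$ is the divisor of a section $\sigma$, and a
smooth metric with $|\sigma|^2\le1/2$. Denote its curvature by $q\theta$. For
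$0\le\ep<1/4$, put $\psi_\ep=\frac1q\log(|\sigma|^2+\ep)\le0$. For $\ep>0$, put
$\chi_\ep=\ep/(|\sigma|^2+\ep)$. Differentiating gives
$\theta+\ddc\psi_\ep\ge\chi_\ep\theta$. So if $C_0$ is a constant with
$\pm\theta\le C_0\eta_0$, then
\begin{equation}\label{psi}
\beta_\ep:=\theta+\ddc\psi_\ep+C_0\chi_\ep\eta_0\ge0
\qquad\text{and}\qquad \ddc\psi_\ep\ge-C_0\eta_0 .
\end{equation}

The form $\om_{P'}+\theta-\alpha-(1-\frac1m)\Theta$ represents $K_Z$, hence equals
$-\Ric\Omega_Z$ for some volume form $\Omega_Z$ on $Z$. Then
$\Omega:=e^{\rho}|s|^{-2(1-1/m)}\Omega_Z$ is a smooth volume form on $\cZ$ with
$\Ric\Omega=-\eta_0-\theta+\alpha$. After scaling it, we may assume that
$\Omega\le\eta_0^n$. By (A1), for $\ep>0$ there is a K\"ahler form
$\eta_\ep=\eta_0+\ddc\vp_\ep$ on $\cZ$ such that
\begin{equation}\label{MA}
\eta_\ep^n=e^{\vp_\ep+\psi_\ep}\,\Omega .
\end{equation}
Its Ricci form satisfies
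\begin{equation}\label{ric}
\Ric\eta_\ep=-\eta_\ep-(\theta+\ddc\psi_\ep)+\alpha
\ge-(1+\tr_{\eta_\ep}\beta_\ep)\,\eta_\ep .
\end{equation}

\step{Step 2. Integrating the Schwarz inequality.}
Fix $\ep>0$ and consider, on $\Zo$, the smooth function
\[
u=\log\tr_{\eta_\ep}\om+\delta\log|s|^2 .
\]
We claim that $u$ tends to $-\infty$ along $D_Z$. This is clear if $b=0$. If $b=1$, work
in a chart $\{|w_j|<2\}$, at a point $w$ of the unit polydisc with
$w_1\cdots w_r\ne0$. Apply (A3) to the discs through $w$ parallel to the $j$-th axis, of
radius $|w_j|$ if $j\le r$ and of radius $1$ if $j>r$. This gives
$\tr_{\eta_\ep}\om=O(|w_1\cdots w_r|^{-2})=O(|s|^{-2/m})$, and the claim follows since
$\delta=2/m$.

By (A2) and \eqref{ric},
\[
\Delta_{\eta_\ep}u\ge\frac{n+1}{2n}\,\kappa\,\tr_{\eta_\ep}\om
-1-\tr_{\eta_\ep}(\beta_\ep+\delta\Theta).
\]
For a regular value $a$ of $u$, the set $\{u\ge a\}$ is compact in $\Zo$, and Stokes'
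formula gives $\int_{\{u\ge a\}}\Delta_{\eta_\ep}u\;\eta_\ep^n\le0$. Let $a\to-\infty$.
As $\beta_\ep$ and $\Theta$ are smooth on $\cZ$, we obtain
\begin{equation}\label{int}
\frac{n+1}{2}\int_{\Zo}\kappa\,\om\wedge\eta_\ep^{n-1}
\le(2\pi)^n\big(P'^n+n(E+\delta D_Z)\cdot P'^{n-1}\big)
+nC_0\int\chi_\ep\,\eta_0\wedge\eta_\ep^{n-1}.
\end{equation}

\step{Step 3. The error term.}
Put $T_j=\eta_\ep^j\wedge\eta_0^{n-j}$. We show, by an argument of
Chern--Levine--Nirenberg type, that
\begin{equation}\label{err}
\lim_{\ep\to0}\int\chi_\ep\,T_j=0\qquad(0\le j\le n).
\end{equation}
At a minimum point of $\vp_\ep$, one has
$e^{\vp_\ep}\Omega\ge\eta_\ep^n\ge\eta_0^n\ge\Omega$. Hence $\vp_\ep\ge0$ everywhere.
Jensen's inequality gives $\int\log(\eta_\ep^n/\eta_0^n)\,\eta_0^n\le0$, so by \eqref{MA}
\[
\int\vp_\ep\,T_0\le C_1:=\int\big(\log(\eta_0^n/\Omega)-\psi_0\big)\,\eta_0^n<\infty .
\]
Now $T_{j+1}-T_j=\ddc\vp_\ep\wedge\eta_\ep^j\wedge\eta_0^{n-1-j}$. One integration by
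parts gives $\int\vp_\ep(T_{j+1}-T_j)\le0$, so that $\int\vp_\ep T_j\le C_1$ for all $j$.
Integrating by parts again and using \eqref{psi},
\[
\int(-\psi_\ep)(T_{j+1}-T_j)
=\int\vp_\ep\,(-\ddc\psi_\ep)\wedge\eta_\ep^j\wedge\eta_0^{n-1-j}
\le C_0\int\vp_\ep\,T_j\le C_0C_1 .
\]
Since $\int(-\psi_\ep)T_0\le\int(-\psi_0)T_0<\infty$, all the integrals
$\int(-\psi_\ep)T_j$ are bounded independently of $\ep$. Finally, distinguishing the
cases $|\sigma|^2\ge\sqrt\ep$ and $|\sigma|^2<\sqrt\ep$, we have
\[
\chi_\ep\le\sqrt\ep+\frac{q\,(-\psi_\ep)}{|\log(2\sqrt\ep)|},
\]
and \eqref{err} follows.

\step{Step 4. Conclusion.}
By \eqref{int}, $\om$ has locally finite mass in the charts of $\cZ$, so its extension by
zero is closed by (A4). Therefore
\[
I:=\int_{\Zo}\om\wedge\eta^{n-1}
\]
has the same value for all K\"ahler forms $\eta=\eta_0+\ddc\vp$ on $\cZ$. We bound $I$
from below as in Demailly's proof of the Khovanskii--Teissier inequalities \cite{Dem93}.
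Let $0\le\xi\le1$ be a nonzero smooth function with compact support in $\Zo$, and let
$\tau>0$. By (A1), we can choose $\eta$ with
\[
\eta^n=c\,(\xi\om^n+\tau\eta_0^n),\qquad c=\frac{V}{\int\xi\om^n+\tau V}.
\]
The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\om\wedge\eta^{n-1}\ge(\eta^n/\om^n)^{1-1/n}\,\om^n,
\end{equation}
and the right-hand side is at least $c^{1-1/n}\xi\om^n$. Integrate, let $\tau\to0$, and
let $\xi$ increase to $1$. We get $I\ge V^{1-1/n}(\int_{\Xo}\om^n)^{1/n}$. Together with
\eqref{int} and \eqref{err}, this yields
\[
v_0^{1/n}(P'^n)^{1-1/n}\le P'^n+n(E+\delta D_Z)\cdot P'^{n-1}.
\]
As $\delta\to0$, the class of $P'$ tends to that of $P$, and the proposition follows.
\end{proof}

\subsection{Proof of the approximation statement}\label{sec:fuj}
Recall from \cite[\S2.2]{Laz} that, on a projective manifold, the volume is a continuous
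function of the real numerical class, homogeneous of degree $n$ and positive exactly on
the big cone. It equals the top self-intersection on nef classes, and it does not
decrease when an effective divisor is added. Moreover $\vol(\mu^*B+F)=\vol(B)$ if $\mu$
is birational and $F$ is effective and $\mu$-exceptional. We also use the following
facts.

\begin{enumerate}[({B}1)]
\item \emph{Differentiability} (\cite[Thm.~A and \S2]{BFJ}). The volume is of class $C^1$
on the big cone. Write its differential at $L$ as $B\mapsto n\pos{L}\cdot B$. If $L$ is
nef and big, then $\pos{L}=L^{n-1}$. If $B$ is nef and $L'-L$ is pseudoeffective, then
$\pos{L}\cdot B\le\pos{L'}\cdot B$.

\item \emph{Multiplier ideals} (\cite{DEL}, \cite[11.1.8, 11.2.4, 11.2.13]{Laz}). Let $L$
be a big integral divisor, $\cJ=\cJ(\|L\|)$ its asymptotic multiplier ideal, and $H$ a very
ample divisor. Then $\cO_X(K_X+(n+1)H+L)\otimes\cJ$ is globally generated, and the base
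ideal of $|jL|$ is contained in $\cJ^j$ for all $j\ge1$.

\item \emph{Kawamata--Viehweg vanishing} (\cite[4.3.1]{Laz}). If $B$ is a nef and big
integral divisor on a projective manifold $S$, then $H^1(S,K_S+B)=0$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:fuj}]
Fix a very ample divisor $H$ such that $H\pm K_X$ are nef, and set $G=K_X+(n+4)H$. We start
from the construction of Fujita approximations in \cite{DEL}. Let $\mu:Z\to X$ be a model
on which $\cJ(\|kL\|)\cdot\cO_Z$ is invertible, say equal to $\cO_Z(-kN)$. Omitting the
index $k$, put
\[
Q=\mu^*L-N,\qquad P=Q+\mu^*G/k,\qquad F=K_{Z/X}.
\]
By (B2), the divisor $kP-3\mu^*H$ is base point free and $\vol(Q)=\vol(L)$. In particular
$P$ is nef and big.

It suffices to prove the three limits for $P$ and $N$. Indeed, Kodaira's lemma gives
$P\equiv A'+N'$ with $A'$ ample and $N'$ effective. We can then take
$P_k=(1-\lambda)P+\lambda A'$ and $N_k=N+\lambda N'$, with $\lambda>0$ rational and so small
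that the three intersection numbers change by less than $1/k$.

\step{Step 1. The loss of volume is $o(1/k)$.}
For any divisor $B$ on $X$ and any real $t$, one has $\vol(Q+t\mu^*B)\le\vol(L+tB)$, with
equality at $t=0$. The derivatives at $t=0$ must agree, so
$\pos{Q}\cdot\mu^*B=\pos{L}\cdot B$. Taking $B=G$ and using (B1),
\[
P^n-\vol(L)=n\int_0^{1/k}\pos{(Q+t\mu^*G)}\cdot\mu^*G\;dt\ge\frac nk\,\pos{L}\cdot G .
\]
On the other hand, $P^n\le\vol(L+G/k)=\vol(L)+\frac nk\pos{L}\cdot G+o(1/k)$. Hence
\begin{equation}\label{loss}
P^n\to\vol(L)\qquad\text{and}\qquad\vol(L+G/k)-P^n=o(1/k).
\end{equation}
For $B$ nef, (B1) also gives
\[
\pos{L}\cdot B\le P^{n-1}\cdot\mu^*B\le\pos{(L+G/k)}\cdot B .
\]
So $P^{n-1}\cdot\mu^*B\to\pos{L}\cdot B$ for nef $B$, and by linearity for every $B$. By
homogeneity of the volume, $\pos{L}\cdot L=\vol(L)$. Therefore
\[
N\cdot P^{n-1}=\mu^*(L+G/k)\cdot P^{n-1}-P^n\to0 .
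\]

\step{Step 2. The loss of volume controls $K_{Z/X}$.}
In view of \eqref{loss}, it remains to prove that
\begin{equation}\label{adj}
F\cdot P^{n-1}\le nk\,\big(\vol(L+G/k)-P^n\big).
\end{equation}
Put $\Lambda=kP$ and $\Gamma=\Lambda-\mu^*K_X$. Then $\Lambda$ is base point free and big,
and $\Gamma-2\mu^*H$ is nef. Consider the adjoint divisor
\[
J:=n\Lambda+F=K_Z+(n-1)\Lambda+\Gamma .
\]
Let $S_0=Z$ and let $S_i$ be the intersection of $i$ general members of $|\Lambda|$. Each
$S_i$ is smooth and has no component inside $\Exc(\mu)$. So $\Gamma$ is nef and big on every
component of $S_i$, and has degree at least $2$ on every component of the curve
$C=S_{n-1}$. By adjunction and (B3), for $0\le i\le n-2$,
\[
H^1\big(S_i,J|_{S_i}-S_{i+1}\big)=H^1\big(S_i,K_{S_i}+(n-2-i)\Lambda+\Gamma\big)=0 .
\]
Thus every section of $J|_C=K_C+\Gamma|_C$ extends to $Z$. As $K_C+\Gamma|_C$ is base point
free, $|J|$ has no base point on $C$.

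Let $\nu:Z'\to Z$ be a resolution of the base ideal of $|J|$ which is an isomorphism near
$C$. Write $\nu^*J\sim J'+F'$, where $J'$ is base point free and $F'$ is the fixed part. Then
$F'\cdot(\nu^*\Lambda)^{n-1}=0$, because $F'$ does not meet $\nu^{-1}(C)$. Moreover
$F'\le\nu^*F$, because $|J|$ contains $F+|n\Lambda|$. So the nef divisors $J'$ and
$n\nu^*\Lambda$ differ by the effective divisor $\nu^*F-F'$, and
\[
\vol(J)\ge J'^n\ge J'\cdot(n\nu^*\Lambda)^{n-1}=J\cdot(n\Lambda)^{n-1}
=(nk)^nP^n+(nk)^{n-1}F\cdot P^{n-1}.
\]
Since $F$ is exceptional, we also have
\[
\vol(J)\le\vol\big(n\mu^*(kL+G)+F\big)=(nk)^n\vol(L+G/k).
\]
This proves \eqref{adj}.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Corollary~\ref{coro}]
Fix an ample divisor $A$ on $X$. Let $t>0$ be a rational number such that $L=K_X+bD+tA$ is
big. Apply Proposition~\ref{prop:fuj} to $L$ and set
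\[
E_k=N_k+K_{Z_k}+bD_{Z_k}-\mu_k^*(K_X+bD).
\]
By \eqref{disc}, $0\le E_k\le N_k+2K_{Z_k/X}$, so $E_k\cdot P_k^{n-1}\to0$. Furthermore
\[
P_k+E_k-(K_{Z_k}+bD_{Z_k})\equiv\mu_k^*(tA+G/k)
\]
is represented by the pull-back of a K\"ahler form. Proposition~\ref{prop:vol} applies, and
in the limit it gives $v_0^{1/n}\vol(L)^{1-1/n}\le\vol(L)$. As $\vol(L)>0$, this means that
$\vol(L)\ge v_0$.

The function $t\mapsto\vol(K_X+bD+tA)$ is continuous on $[0,\infty)$ and positive for large
$t$. By the above and the density of the rationals, it takes no value in the interval
$(0,v_0)$. Hence it is at least $v_0$ everywhere, in particular at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume that $\dim Y>0$. Since $M$ is projective \cite[Cor.~1.2]{TY17}, there is a
projective resolution $p:X\to Y$ which is an isomorphism over $Y_{\rm reg}$ and such that
$D=p^{-1}(Y_{\rm sing})$ has simple normal crossings. The form $p^*\om$ is smooth on $X$ and
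K\"ahler on $X\setminus D$. By the Gauss equation and the compactness of $M$, its holomorphic
sectional curvature is bounded above there by a negative constant. So $K_X$ is big by
Theorem~B.
\end{proof}

\section{The quasi-negative case}\label{sec:qn}

The same metrics give the following result of \cite[\S3]{Gue}. Only Step~4 of
\S\ref{sec:vol} has to change. We replace it by the compactness argument used in \cite{Gue},
which has its origin in \cite{DT}.

\begin{theo}[Guenancia]
Let $(M,\om)$ be a compact K\"ahler manifold with $\HSC_\om\le0$, and let $Y\subset M$ be an
irreducible subvariety. Assume that $Y$ contains a point at which $\HSC_\om(v)<0$ for all
nonzero $v\in T_M$. Then $Y$ is of general type.
\end{theo}

\begin{proof}
The manifold $M$ is projective by \cite[Thm.~1.2]{DT}. Choose $X$ and $D$ as in the proof of
Theorem~A, and write $\om$ for $p^*\om$. Then $\HSC_\om\le0$ on $\Xo$, and
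$\HSC_\om\le-\kappa<0$ on some ball $U\Subset\Xo$. Fix a volume form $dV$ on $X$, and K\"ahler
forms $\om_A$, $\om_G$ representing $A$, $G$. Fix also $t_1>0$ such that $K_X+t_1A$ is ample.

Take $b=0$. Let $t\in(0,t_1]$ be rational with $K_X+tA$ big, and let $\mu:Z\to X$, $P=P_k$ and
$E=E_k$ be as in \S\ref{sec:end}, with $\alpha=\mu^*(t\om_A+\om_G/k)$. Below, $c$ and $C$
denote positive constants independent of $t$, $k$ and $\ep$.

Steps 1--3 of \S\ref{sec:vol} apply with the function $\kappa\mathbf 1_U$ in place of $\kappa$.
Letting $\ep\to0$ and then $\delta\to0$ in \eqref{int}, we get
\begin{equation}\label{qn}
\limsup_{\ep\to0}\int_{U\cap\Zo}\om\wedge\eta_\ep^{n-1}\le C\,\big(P^n+nE\cdot P^{n-1}\big).
\end{equation}
Define $f_\ep$ on $X\setminus\mu(\Exc\mu)$ by
$e^{f_\ep}dV=e^{\vp_\ep+\psi_0}\Omega\le\eta_\ep^n$. There,
\[
\ddc f_\ep=\eta_\ep+2\pi[E]-\alpha+\Ric dV\ge-C\om_A .
\]
As $\mu(\Exc\mu)$ has codimension at least two, $f_\ep$ extends to a
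$C\om_A$-plurisubharmonic function on $X$. Green's formula then gives
$\int_X(\sup f_\ep-f_\ep)\,dV\le C$. By \eqref{amgm} and Jensen's inequality,
\[
\int_{U\cap\Zo}\om\wedge\eta_\ep^{n-1}\ge c\int_Ue^{(1-1/n)f_\ep}dV
\ge c\,e^{(1-1/n)\sup f_\ep}\ge c\,\Big(\int_Xe^{f_\ep}dV\Big)^{1-1/n},
\]
where $c$ changes from one inequality to the next. Finally,
$e^{f_\ep}dV=(1-\chi_\ep)^{1/q}\eta_\ep^n\ge(1-\chi_\ep)\eta_\ep^n$. By \eqref{err} with $j=n$,
the integral $\int_Xe^{f_\ep}dV$ therefore tends to $(2\pi)^nP^n$. So \eqref{qn} yields
\[
c\,(P^n)^{1-1/n}\le P^n+nE\cdot P^{n-1}.
\]
The argument of \S\ref{sec:end}, run on the interval $[0,t_1]$, now shows that
$\vol(K_X)\ge c^n>0$.
\end{proof}

\end{document}
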